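# Comparison without a priori continuity for controlled measure-valued martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Källblad, Larsson and Svaluto-Ferro characterised the value function of a controlled measure-valued martingale as the unique continuous viscosity solution of its HJB equation, *assuming* that it is continuous. They asked for a comparison principle without this assumption. Under a growth and total variation condition on the cost, we show that the value function is always the largest subsolution, and that comparison for semicontinuous solutions holds if and only if the value function is continuous. Both hold whenever the Hamiltonian is continuous on cylinder functions. A counterexample shows that the continuity assumption cannot simply be deleted.

## 1. Setting and results

### 1.1 The problem

We use the setting of [1]. Fix $p\in\{0\}\cup[1,\infty)$, $q\in\{0\}\cup[1,p]$ and $\beta>0$. Let $\mathcal P_p$ be the $p$-Wasserstein space over $\mathbb R^d$; $\mathcal P_0$ carries the weak topology. Put
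$$m(x)=1+|x|^p\quad(m\equiv2\text{ if }p=0),\qquad M(\mu)=\mu(m).$$
A function $u$ has *linear growth* if $|u|\le CM$. Its semicontinuous envelopes are $u^*$ and $u_*$. The total variation norm is $\|\cdot\|$.

The action set $\mathbb H$ is a Polish space of Borel functions on $\mathbb R^d$ with measurable evaluation map, and $\mathbb H_c=\mathbb H\cap C_c(\mathbb R^d)$ is nonempty. An *admissible control* $(\xi,\rho)$ is a weak solution of
$$d\xi_t(\chi)=\operatorname{Cov}_{\xi_t}(\chi,\rho_t)\,dW_t,\qquad \chi\in C_b(\mathbb R^d).$$
Here $\xi$ is a continuous probability measure-valued martingale, $\rho$ is progressive and $\mathbb H$-valued, $\xi_t(|\rho_t|)<\infty$ a.e., and $\int_0^t\xi_s\big((1+|\cdot|^q)|\rho_s-\xi_s(\rho_s)|\big)^2ds<\infty$. For a measurable cost $c:\mathcal P_p\times\mathbb H\to\mathbb R\cup\{\infty\}$, set
$$v(\mu)=\inf_{\xi_0=\mu}\mathbb E\int_0^\infty e^{-\beta t}c(\xi_t,\rho_t)\,dt .$$

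The class $C^2(\mathcal P_q)$ consists of the functions with two jointly continuous linear functional derivatives that have $q$-growth uniformly on compact sets [1, §4]. For such $f$,
$$Lf(\mu,\rho)=\frac12\iint\frac{\partial^2f}{\partial\mu^2}(x,y,\mu)\,\sigma(dx)\sigma(dy),\qquad\sigma=(\rho-\mu(\rho))\mu,$$
with $Lf=+\infty$ when this is undefined. A *cylinder function* is $f(\mu)=\tilde f(\mu(\chi_1),\dots,\mu(\chi_N))$ with $\tilde f\in C^2$ and $\chi_i\in C_b$. For it, $Lf=\frac12D^2\tilde f[z]$, where $z_i=\operatorname{Cov}_\mu(\chi_i,\rho)$ and $X[z]:=z^\top Xz$. The HJB equation is
$$\beta u(\mu)+G(\mu,u)=0,\qquad G(\mu,f):=\sup_{\rho\in\mathbb H}\{-c(\mu,\rho)-Lf(\mu,\rho)\}.\tag{1}$$

Our hypotheses are as follows.

- **(H1)** For some $R>0$, $|\rho|\le Rm$ for all $\rho\in\mathbb H_c$.
- **(H2)** $c(\cdot,\rho)$ is upper semicontinuous for each $\rho\in\mathbb H_c$.
- **(H3)** For $f\in C^2(\mathcal P_q)$, the supremum in (1) may be restricted to $\mathbb H_c$.
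- **(H4)** $|c|\le CM$ on $\mathcal P_p\times\mathbb H_c$. Moreover, if $\mu_j$ and $\nu_j$ converge in $\mathcal P_p$ and $\|\mu_j-\nu_j\|\to0$, then $\sup_{\rho\in\mathbb H_c}|c(\mu_j,\rho)-c(\nu_j,\rho)|\to0$.

### 1.2 Previous results

Write $\mu\preceq\bar\mu$ if $\operatorname{supp}\mu\subseteq\operatorname{supp}\bar\mu$. In [1], $u$ is a subsolution if $\liminf(\beta f(\mu)+G(\mu,f))\le0$ whenever $f\in C^2(\mathcal P_q)$ satisfies $f\ge u$ on $\{\mu\preceq\bar\mu\}$ and $f(\bar\mu)=\limsup u(\mu)$. Both limits are taken along $\mu\to\bar\mu$, $\mu\preceq\bar\mu$. Supersolutions are defined symmetrically. We call these *$\preceq$-solutions*.

The main theorem of [1], Theorem 6.2, has two parts. First, under (H1)–(H3), $v$ is a $\preceq$-solution. Second, if **$v$ is continuous** and the second part of (H4) holds for measures on each fixed finite set, then $v$ is the only **continuous** $\preceq$-solution. The introduction of [1] asks for comparison without a priori continuity.

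Cox, Källblad and Wang [2] proved continuity of $v$ for compactly supported measures on $\mathbb R$, a compact family of power series as actions, and bounded equicontinuous costs. They then apply the comparison theorem of [1].

Comparison is also known for related equations. Wan and Xiong [3] treat the controlled Kushner–Stratonovich equation. Bayraktar, Ekren, He and Zhang [4] treat semicontinuous solutions when the second-order direction comes from one smooth uncontrolled coefficient. The equations in [5] have no second measure derivative. To my knowledge, none of these settles the question for (1), where the second-order direction is itself the control.

### 1.3 New results

Let $\mathcal T$ be the class of functions $f(\mu)=f_0(\mu)+\mu(\zeta)$ with $f_0\in C^2(\mathcal P_q)$, $\zeta$ continuous and $|\zeta|\le Cm$. Set $Lf=Lf_0$.

For $\rho\in C_c$, the map $Lf(\cdot,\rho)$ is continuous, by joint continuity of the derivative and uniform integrability. So $G(\cdot,f)$ is lower semicontinuous by (H2) and (H3). Let $G^*(\cdot,f)$ be its upper envelope.

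**Definition.** A *subsolution* is an upper semicontinuous $u$ of linear growth such that $\beta u(\mu)+G(\mu,f)\le0$ whenever $f\in\mathcal T$ and $u-f$ has a global maximum at $\mu$. A *supersolution* is a lower semicontinuous $w$ of linear growth such that $\beta w(\mu)+G^*(\mu,f)\ge0$ whenever $f\in\mathcal T$ and $w-f$ has a global minimum at $\mu$. We say that *comparison holds* if $u\le w$ for all such $u,w$.

If $q=p$, then $\mathcal T=C^2(\mathcal P_p)$. In that case the definition includes all upper semicontinuous $\preceq$-subsolutions and lower semicontinuous $\preceq$-supersolutions of linear growth. Section 7 shows that semicontinuity cannot be dispensed with, and neither can the terms $\mu(\zeta)$ when $q<p$.

**Theorem A.** *Assume (H1)–(H4).*

1. *The value function $v$ is upper semicontinuous and is the largest subsolution. Its envelope $v_*$ is a supersolution.*
2. *Every continuous subsolution lies below every supersolution.*
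3. *If $G(\cdot,f)$ is continuous for every cylinder function $f$, then comparison holds.*
4. *Comparison holds if and only if $v$ is continuous. In that case $v$ is the only function $h$ such that $h^*$ is a subsolution and $h_*$ is a supersolution.*

**Corollary B.** *Comparison holds, and $v$ is continuous, in each of the following cases.*

1. *(H1) and (H3) hold, $|c|\le CM$ on $\mathcal P_p\times\mathbb H_c$, and the families $\mathbb H_c$ and $\{c(\cdot,\rho):\rho\in\mathbb H_c\}$ are equicontinuous at each point.*
2. *$\mathbb H=\{\rho\in C(\mathbb R^d):|\rho|\le\ell\}$, where $\ell\ge0$ is continuous and $(1+|x|^q)\ell\le Cm$. The cost satisfies $|c|\le CM$ and*
$$c(\mu,\rho)=c_0\big(\mu,\mu(\rho\chi_1),\dots,\mu(\rho\chi_N)\big)+\int c_1(x,\rho(x))\,\mu(dx).$$
*Here $\chi_i\in C_b$, $c_0$ and $c_1$ are continuous, $c_1(x,\cdot)$ is convex, and $|c_1(x,y)|\le Cm(x)$ for $|y|\le\ell(x)$.*

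The actions in the second case need have no common modulus of continuity.

**Theorem C.** *There is a problem satisfying (H1)–(H4), with uniformly bounded actions and a bounded continuous cost independent of the action, for which (1) has a bounded continuous $\preceq$-solution different from $v$.*

Thus [1, Theorem 6.2] is false without its continuity assumption. Theorem A(1) still characterises $v$ in that example.

Hypotheses (H1)–(H3) are exactly those of [1]. The price of our results is the growth restriction on solutions, together with (H4), which is stronger than the corresponding hypothesis in [1].

**Method.** We approximate a subsolution by smooth cylindrical approximate subsolutions. A symmetrised relative entropy, on which $L$ has a dimension-free bound, makes the relevant maximisers converge in total variation. The discretisation error then vanishes uniformly in the action.

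Entropy penalisation on measure spaces appears in [3, 6]. Sup-convolution is classical [7], and mollifying subsolutions of Bellman equations is as in [8]. The use of unnormalised measures is suggested by the Zakai equation of filtering.

### 1.4 Facts used from [1]

Call a continuous $\varphi\ge0$ *coercive* if $\varphi/m\to\infty$ at infinity. The sets $\{\mu:\mu(\varphi)\le K\}$ are then compact in $\mathcal P_p$, and every compact set lies in such a set (de la Vallée-Poussin). Let $(\xi,\rho)$ be admissible with $\xi_0=\mu\in\mathcal P_p$.

- If $\mu(|\varphi|)<\infty$, then $\xi(\varphi)$ is a continuous martingale. The paths of $\xi$ are continuous in $\mathcal P_p$ (Lemma 2.2, Remark 2.3).
- For $f\in\mathcal T$, $f(\xi_t)-\int_0^tLf(\xi_s,\rho_s)ds$ is a continuous local martingale (Theorem 5.1 and the previous item).
- Every constant action in $\mathbb H_c$ gives an admissible control from every $\mu$ (Theorem 3.8).
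- For each bounded stopping time $\tau$ of the path $\xi$ (Theorem 3.7),
$$v(\mu)=\inf_{\xi_0=\mu}\mathbb E\Big[\int_0^\tau e^{-\beta t}c(\xi_t,\rho_t)dt+e^{-\beta\tau}v(\xi_\tau)\Big].\tag{2}$$

From now on we assume (H1)–(H4) and take filtrations to be right-continuous. Applying (H3) to $f=0$ gives $c(\mu,\rho)\ge-CM(\mu)$ for all $\rho\in\mathbb H\cap L^1(\mu)$. Together with the existence of constant controls, this shows that $v$ has linear growth.

## 2. Two divergences

For each $n$, choose finitely many nonzero continuous functions $\psi_i\ge0$, supported in closed balls of radius $1/n$ with distinct centres $x_i$. Require $\sum_i\psi_i\le1$, with equality on $\{|x|\le n\}$. Suppressing $n$ where convenient, put
$$\kappa=m^{-2},\qquad\phi_i=\kappa\psi_i,\qquad\pi_n\mu=(\mu(\phi_i))_i,\qquad S_i=R\max_{|x-x_i|\le1/n}m(x).$$
Since $m(y)\le C_pm(x)$ for $|x-y|\le2$, there is a constant $C_1=C_1(R,p)$ with
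$$\textstyle\sum_iS_i^2\phi_i\le C_1.\tag{3}$$

On $[0,\infty)^2$, consider the convex, lower semicontinuous, 1-homogeneous functions
$$J(a,b)=(a-b)\log\frac ab,\qquad\Delta(a,b)=\frac{(a-b)^2}{a+b}.$$
Both vanish at the origin, and $J=\infty$ if exactly one argument is zero. We have $0\le\Delta\le J$, and $\Delta$ is 3-Lipschitz in each variable. For $a,b>0$,
$$\partial_a^2J=\frac{a+b}{a^2},\qquad D^2\Delta(a,b)[(at,bt')]=\frac{8a^2b^2(t-t')^2}{(a+b)^3}\le2(a\wedge b)(t-t')^2.\tag{4}$$

Let $\Theta\in\{J,\Delta\}$. For vectors write $\Theta(a,b)=\sum_i\Theta(a_i,b_i)$. For finite measures write
$$D_\Theta(\mu,\nu)=\int\Theta\Big(\frac{d\mu}{d\omega},\frac{d\nu}{d\omega}\Big)\kappa\,d\omega,\qquad B_\lambda(\mu)=D_J(\mu,\lambda),$$
where $\omega$ is any dominating measure. Note that $B_\lambda(\mu)<\infty$ forces $\mu\sim\lambda$.

Statements about sequences below also apply along subsequences of the index $n$.

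**Lemma 1.**

(a) *We have $\Theta(\pi_n\mu,\pi_n\nu)\le D_\Theta(\mu,\nu)$. If $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly, then $\liminf\Theta(\pi_n\mu_n,\pi_n\nu_n)\ge D_\Theta(\mu,\nu)$. In particular, $D_\Theta$ is weakly lower semicontinuous.*

(b) *If $(\mu_n)$ and $(\nu_n)$ are bounded and tight, and $D_\Theta(\mu_n,\nu_n)\to0$, then $\|\mu_n-\nu_n\|\to0$.*

(c) *If $\mu_n\to\mu$ weakly and $B_\lambda(\mu_n)\to B_\lambda(\mu)<\infty$, then $\|\mu_n-\mu\|\to0$.*

*Proof.* (a) The first claim is Jensen's inequality. By Reshetnyak's theorem [9, Theorem 2.38], a functional of vector measures with a nonnegative, convex, lower semicontinuous, 1-homogeneous integrand is weak-* lower semicontinuous. Apply this to $\sum_i(\mu_n(\phi_i),\nu_n(\phi_i))\delta_{x_i}\to(\kappa\mu,\kappa\nu)$.

(b) By Cauchy–Schwarz, $|\mu_n-\nu_n|(\kappa)^2\le(\mu_n+\nu_n)(\kappa)\,D_\Delta(\mu_n,\nu_n)$. The claim follows from tightness, since $\kappa$ is bounded away from zero on compact sets.

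(c) We use strict convexity, as in [10]. Since $\partial_a^2J\ge1/a$,
$$\tfrac18D_\Delta(\mu_n,\mu)\le\tfrac12B_\lambda(\mu_n)+\tfrac12B_\lambda(\mu)-B_\lambda\big(\tfrac{\mu_n+\mu}2\big).$$
By (a), the right side has nonpositive upper limit. Now apply (b). ∎

Fix $\lambda\in\mathcal P_p$. For $\mu\sim\lambda$ and Borel $r$ with $|r|\le Rm$, define, using only indices with $\lambda(\phi_i)>0$,
$$r_i^\mu=\frac{\mu(r\phi_i)}{\mu(\phi_i)},\qquad E_n(\mu)=\sup_{|r|\le Rm}\sum_i\mu(\phi_i)(r_i^\mu-r_i^\lambda)^2.$$

**Lemma 2.** *If $\mu_n\sim\lambda$ and $\|\mu_n-\mu\|\to0$, then $E_n(\mu_n)\to0$.*

*Proof.* Let $g\in C_c$ have modulus of continuity $\omega_g$. We have $|r|\le S_i$ on $\operatorname{supp}\phi_i$, and $\lambda(\phi_i(r-r_i^\lambda))=0$. Hence
$$\mu_n(\phi_i)(r_i^{\mu_n}-r_i^\lambda)^2\le2S_i\big|(\mu_n-g(x_i)\lambda)\big(\phi_i(r-r_i^\lambda)\big)\big|\le4S_i^2\,|\mu_n-g(x_i)\lambda|(\phi_i).$$
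By (3), $E_n(\mu_n)\le4C_1(\|\mu_n-g\lambda\|+\omega_g(1/n))$. Let $n\to\infty$, and then let $g\to d\mu/d\lambda$ in $L^1(\lambda)$. ∎

Let $\mathcal N$ be the standard Gaussian measure, and put
$$B_\lambda^k(\mu)=J\big(\pi_k(\mu+\mathcal N/k),\,\pi_k(\lambda+\mathcal N/k)\big).$$
This is a cylinder function. Subadditivity of $J$ and Lemma 1(a) give
$$0\le B_\lambda^k\le B_\lambda,\qquad\liminf B_\lambda^k(\mu_k)\ge B_\lambda(\mu)\quad\text{if }\mu_k\to\mu.\tag{5}$$

**Lemma 3.** *Let $C_0=8C_1$. If $\rho\in\mathbb H\cap L^1(\mu)$ and $c(\mu,\rho)<\infty$, then*
$$0\le LB_\lambda^k(\mu,\rho)\le C_0M(\mu)^2.\tag{6}$$
*Let $(\xi,\rho)$ be admissible with $\xi_0=\lambda$. Let $\tau$ be a bounded stopping time such that, almost surely, $M(\xi_t)\le\Lambda$ and $c(\xi_t,\rho_t)<\infty$ for a.e. $t<\tau$. Then for $a>0$,*
$$\mathbb P\Big(\sup_{t\le\tau}B_\lambda(\xi_t)>a\Big)\le C_0\Lambda^2\,\mathbb E[\tau]/a.\tag{7}$$

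*Proof.* For $\rho\in\mathbb H_c$ we have $|\operatorname{Cov}_\mu(\phi_i,\rho)|\le2\mu(\phi_i)S_iM(\mu)$. By (4) and (3),
$$0\le LB_\lambda^k\le2M^2\sum_iS_i^2\,(\mu+\lambda+2\mathcal N/k)(\phi_i)\le C_0M^2.$$
For general $\rho$, the lower bound follows from convexity. Applying (H3) to $-tB_\lambda^k$ gives
$$-c(\mu,\rho)+tLB_\lambda^k(\mu,\rho)\le CM+tC_0M^2.$$
Letting $t\to\infty$ proves (6).

The nonnegative process $B_\lambda^k(\xi_t)$ starts at zero. Stop it at level $a$ and apply Itô's formula and (6). This gives (7) with $B_\lambda^k$ in place of $B_\lambda$. Since $B_\lambda^k\to B_\lambda$ pointwise, Fatou's lemma gives (7). ∎

## 3. The envelopes of the value function

**Lemma 4.** *The function $v^*$ is a subsolution and $v_*$ is a supersolution.*

*Proof.* Let $f\in\mathcal T$ touch $v^*$ from above, or $v_*$ from below, at $\bar\mu$. Choose $\mu_j\to\bar\mu$ and positive $t_j\to0$ with $|v(\mu_j)-f(\mu_j)|\le t_j^2$. Let $U$ be a small open ball around $\bar\mu$, on whose closure $f$ and $M$ are bounded. Let $\tau_j$ be the minimum of $t_j$ and the exit time from $U$.

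We claim that, for any controls from $\mu_j$ with finite expected cost up to $\tau_j$,
$$\mathbb P(\tau_j<t_j)\to0.\tag{8}$$
Take a coercive $\varphi$ with $\sup_j\mu_j(\varphi)\le1$, and fix $\Lambda>0$. By Lemma 1(b), there is $a>0$ such that, for large $j$, $B_{\mu_j}>a$ on the compact set $\{\mu(\varphi)\le\Lambda\}\setminus U$. Markov's inequality and (7) give $\mathbb P(\tau_j<t_j)\le1/\Lambda+Ct_j/a$. This proves (8).

Suppose the subsolution inequality fails. By (H2) and (H3), we can choose $\rho\in\mathbb H_c$, $\eta>0$ and $U$ such that $\beta f-Lf(\cdot,\rho)\ge c(\cdot,\rho)+\eta$ on $U$. Use the constant control $\rho$. Itô's formula, $f\ge v$, (2) and (8) give
$$f(\mu_j)\ge\mathbb E\Big[e^{-\beta\tau_j}f(\xi_{\tau_j})+\int_0^{\tau_j}e^{-\beta t}(c+\eta)\,dt\Big]\ge v(\mu_j)+\eta t_j(1-o(1)).$$
This contradicts the choice of $t_j$.

Suppose the supersolution inequality fails. Then we can arrange that $\beta f+G(\cdot,f)\le-\eta$ on $U$. Use controls that are $t_j^2$-optimal in (2). In the same way,
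$$f(\mu_j)\le\mathbb E\Big[e^{-\beta\tau_j}f(\xi_{\tau_j})+\int_0^{\tau_j}e^{-\beta t}(c-\eta)\,dt\Big]\le v(\mu_j)+t_j^2-\eta t_j(1-o(1)),$$
which is again a contradiction. In both cases, localisation of the stochastic integral is removed by dominated convergence. ∎

## 4. Singular test functions and relaxed actions

We need a variational principle of Borwein–Preiss type [11] with linear perturbations.

**Lemma 5.** *Let $h:\mathcal P_p\to\mathbb R$ be upper semicontinuous and bounded above, and let $\eta>0$. There is a continuous $\zeta$ with $0\le\zeta\le\eta m$ such that $h(\mu)-\mu(\zeta)$ attains its maximum.*

*Proof.* By scaling, take $\eta=1$. Let $\zeta_a(x)=m(x)\min\{1,(|x|-a)_+\}$ and $h_0=h$. Write $s_j=\sup h_j$. Given $h_{j-1}$, choose $\mu_j$ with $h_{j-1}(\mu_j)\ge s_{j-1}-4^{-j}$. Then choose $a_j$ with $\mu_i(\zeta_{a_j})\le2^{-j}$ for all $i\le j$, and set $h_j(\mu)=h_{j-1}(\mu)-2^{-j}\mu(\zeta_{a_j})$.

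We have $s_j\ge s_{j-1}-2\cdot4^{-j}$. So for $k>j$,
$$s_{j-1}-3\cdot4^{-j}\le h_{k-1}(\mu_k)\le s_{j-1}-2^{-j}\mu_k(\zeta_{a_j}).$$
Thus $\sup_k\mu_k(\zeta_{a_j})\le3\cdot2^{-j}$, and $(\mu_k)$ has a limit point $\hat\mu$ in $\mathcal P_p$. By upper semicontinuity, $h_j(\hat\mu)\ge\lim_ks_k$ for every $j$. Hence $\zeta=\sum_j2^{-j}\zeta_{a_j}$ works, with maximiser $\hat\mu$. ∎

A *penalty* is a function
$$P(\mu)=\mu(\varphi)+\sum_l\varepsilon_lB_{\lambda_l}(\mu),$$
where $\varphi$ is coercive, the sum is finite and $\varepsilon_l>0$. Put $|P|=\sum_l\varepsilon_l$ and
$$P_k(\mu)=\mu(\varphi\wedge km)+\sum_l\varepsilon_lB_{\lambda_l}^k(\mu).$$
Then $P_k\in\mathcal T$ and $0\le P_k\le P$. By (6), $0\le LP_k\le C_0|P|M^2$ for actions in $\mathbb H_c$.

**Lemma 6.** *Let $h\le CM$ be upper semicontinuous and real-valued, and let $P\not\equiv\infty$ be a penalty. Then $h-P$ attains its maximum, and $h-P_k$ is bounded above for large $k$.*

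*If $k_j\to\infty$ and $(h-P_{k_j})(\mu_j)$ is bounded below, then $(\mu_j)$ is relatively compact. Along any subsequence converging to some $\mu$, we have $\liminf P_{k_j}(\mu_j)\ge P(\mu)$, and hence $\limsup(h-P_{k_j})(\mu_j)\le(h-P)(\mu)$.*

*Proof.* For $k\ge2C$ we have $Cm\le C'+\frac12(\varphi\wedge km)$, with $C'$ independent of $k$. Therefore
$$(h-P_k)(\mu)\le C'-\tfrac12\mu(\varphi\wedge km),\qquad(h-P)(\mu)\le C'-\tfrac12\mu(\varphi).$$
This proves the first two claims. It also bounds $\mu_j(\varphi\wedge k_jm)$, which gives $\lim_{a\to\infty}\limsup_j\mu_j(m1_{|x|>a})=0$ and hence relative compactness. The last claim follows from (5) and monotone convergence. ∎

**Lemma 7.** *Let $u$ be a subsolution, $w$ a supersolution and $P$ a penalty. Let $f\in\mathcal T$ have linear growth.*

(a) *If $u-f-P$ has a finite maximum at $\bar\mu$, then $\beta u(\bar\mu)+G(\bar\mu,f)\le C_0|P|M(\bar\mu)^2$.*

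(b) *If $f-w-P$ has a finite maximum at $\bar\mu$, then $\beta w(\bar\mu)+G^*(\bar\mu,f)\ge-C_0|P|M(\bar\mu)^2$.*

(c) *If $u$ is continuous and $f$ is a cylinder function, then (a) holds with $G^*$ in place of $G$.*

*Proof.* (a) By adding $\iota B_{\bar\mu}$ to $P$ and letting $\iota\downarrow0$ at the end, we may assume that the maximiser is unique. Put $h=u-f$ and $\bar h=(h-P)(\bar\mu)$.

For large $k$, Lemma 5 gives $0\le\zeta_k\le m/k$ and a maximiser $\mu_k$ of $h(\mu)-P_k(\mu)-\mu(\zeta_k)$. Then
$$(h-P_k)(\mu_k)\ge\bar h-M(\bar\mu)/k.$$
Lemma 6 yields $\mu_k\to\bar\mu$ and $\liminf h(\mu_k)\ge\bar h+P(\bar\mu)=h(\bar\mu)$. Thus $u(\mu_k)\to u(\bar\mu)$. The subsolution property at $\mu_k$ and the bound on $LP_k$ give
$$\beta u(\mu_k)+G(\mu_k,f)\le C_0|P|M(\mu_k)^2.$$
Lower semicontinuity of $G(\cdot,f)$ gives the claim.

(b) The same argument with $h=f-w$ gives $\mu_k\to\bar\mu$, $w(\mu_k)\to w(\bar\mu)$ and $\beta w(\mu_k)+G^*(\mu_k,f)\ge-C_0|P|M(\mu_k)^2$. Now use upper semicontinuity of $G^*(\cdot,f)$.

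(c) Keep $h=u-f$ and $\bar h$. Choose $\mu_j\to\bar\mu$ with $G(\mu_j,f)\to G^*(\bar\mu,f)$. Let $k_j\to\infty$ so slowly that $P_{k_j}(\mu_j)-P_{k_j}(\bar\mu)\to0$.

Fix $\iota>0$. Choose coercive $\varphi_j$ with $\mu_j(\varphi_j)\le1/j$, and put $Q_j(\mu)=\mu(\varphi_j)+\iota B_{\mu_j}(\mu)$. Let $\mu_j'$ maximise $h-P_{k_j}-Q_j$. Comparing with $\mu_j$, and using continuity of $u$, we get
$$(h-P_{k_j})(\mu_j')-Q_j(\mu_j')\ge\bar h-o(1).$$
By Lemma 6, $(\mu_j')$ is relatively compact and $Q_j(\mu_j')\to0$. By Lemma 1(b), $\|\mu_j'-\mu_j\|\to0$. Hence $\mu_j'\to\bar\mu$, and uniform integrability gives $|\mu_j'-\mu_j|(m)\to0$.

Since $f$ is a cylinder function, (H1) and (H4) now give $G(\mu_j',f)-G(\mu_j,f)\to0$. Part (a), applied with test function $f+P_{k_j}$ and penalty $Q_j$, gives
$$\beta u(\mu_j')+G(\mu_j',f)\le C_0(|P|+\iota)M(\mu_j')^2.$$
Let $j\to\infty$ and then $\iota\downarrow0$. ∎

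We next represent $G$ and $G^*$ in the same form. Let $\mathcal A(\mu)=\{(\rho,c(\mu,\rho)):\rho\in\mathbb H_c\}$. Let $\mathcal A^*(\mu)$ consist of the pairs $(r,\gamma)$, with $r$ Borel and $|r|\le Rm$, for which there are $\mu_j\to\mu$ and $\rho_j\in\mathbb H_c$ such that
$$\rho_j\mu_j\to r\mu\ \text{ weakly},\qquad c(\mu_j,\rho_j)\to\gamma.$$
In both sets, $|\gamma|\le CM(\mu)$.

**Lemma 8.** *Let $(\mathcal G,\mathcal B)$ be $(G,\mathcal A)$ or $(G^*,\mathcal A^*)$.*

(a) *For cylinder functions $f$, $\mathcal G(\mu,f)=\sup_{(r,\gamma)\in\mathcal B(\mu)}\{-\gamma-Lf(\mu,r)\}$.*

(b) *For each compact $\mathcal C\subset\mathcal P_p$ and $\eta>0$ there is $\theta>0$ with the following property. If $\mu,\nu\in\mathcal C$, $\mu\ll\nu$, $\|\mu-\nu\|<\theta$ and $(r,\gamma)\in\mathcal B(\nu)$, then $(r,\gamma')\in\mathcal B(\mu)$ for some $\gamma'$ with $|\gamma'-\gamma|\le\eta$.*

*Proof.* (a) Only the inequality "$\le$" for $G^*$ needs proof. Take $\mu_j\to\mu$ and $\rho_j\in\mathbb H_c$ realising $G^*(\mu,f)$ in the limit. The measures $(\rho_j+Rm)\mu_j$ lie between $0$ and $2Rm\mu_j$. So a subsequence converges weakly to $(r+Rm)\mu$ for some $|r|\le Rm$. Along a further subsequence the costs converge as well.

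(b) By (H4) and a subsequence argument, there is $\theta>0$ such that $\sup_{\rho\in\mathbb H_c}|c(\mu',\rho)-c(\nu',\rho)|\le\eta$ whenever $\mu',\nu'$ lie within distance $\theta$ of $\mathcal C$ and $\|\mu'-\nu'\|<\theta$. This settles the case of $\mathcal A$.

For $\mathcal A^*$, let $(\nu_j,\rho_j)$ generate $(r,\gamma)$. Choose $0\le g_l\in C_b$ with $\nu(g_l)=1$ and $g_l\to d\mu/d\nu$ in $L^1(m\nu)$. Put $\mu_{j,l}=g_l\nu_j/\nu_j(g_l)$. As $j\to\infty$ and then $l\to\infty$,
$$\mu_{j,l}\to\mu\text{ in }\mathcal P_p,\qquad(\rho_j+Rm)\mu_{j,l}\to(r+Rm)\mu,\qquad\|\mu_{j,l}-\nu_j\|\to\|\mu-\nu\|.$$
These convergences are metrisable, so they hold along a diagonal sequence. Let $\gamma'$ be a limit point of $c(\mu_{j,l},\rho_j)$ along that sequence. ∎

## 5. Smoothing a subsolution

**Proposition 9.** *Let $u\le-1$ be a subsolution. Let $\mathcal G=G$; if $u$ is continuous, $\mathcal G=G^*$ is also allowed. Fix $\lambda\in\mathcal P_p$, a coercive $\varphi$, a finite $K\ge\lambda(\varphi)$, and $\eta>0$. Put*
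$$P(\mu)=\mu(\varphi)+\varepsilon B_\lambda(\mu),\qquad\mathcal K=\{P\le K\}.$$
*For every sufficiently small $\varepsilon>0$, there are cylinder functions $f_n\le0$ and a function $F:\mathcal K\to\mathbb R$ such that:*

(i) *$F(\lambda)\ge u(\lambda)-\lambda(\varphi)$, and $f_n\to F$ pointwise on $\mathcal K$. If $\nu_n\to\nu$ in $\mathcal K$, then $\limsup f_n(\nu_n)\le F(\nu)$.*

(ii) *The functions $\beta f_n+\mathcal G(\cdot,f_n)$ are bounded above on $\mathcal K$, uniformly in $n$. If $\nu_n,\nu\in\mathcal K$ and $\|\nu_n-\nu\|\to0$, then*
$$\limsup_n\big(\beta f_n(\nu_n)+\mathcal G(\nu_n,f_n)\big)\le\eta.$$

*Proof.* Let $\mathcal B$ correspond to $\mathcal G$ as in Lemma 8. Throughout, $n$ is large.

**Step 0: constants and the sup-convolution.** Put
$$K_1=K+1+\sup_{\nu(\varphi)\le K}|u(\nu)|,\qquad\mathcal K'=\{\mu:\mu(\varphi)\le2K_1\}.$$
Take any $\varepsilon$ with $4C_0\varepsilon M^2\le\eta$ on $\mathcal K'$. The function $\tilde u=u-P$ satisfies $\tilde u\ge1-K_1$ on $\mathcal K$, and $\tilde u(\mu)\le-\mu(1+\varphi)$ everywhere.

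By Lemma 8(b) and the bound on costs, there is $\theta\in(0,\frac12)$ with the following property.

> **(T)** Suppose $\mu\sim\nu$ lie in $\mathcal K'$, $\|\mu-\nu\|<\theta$, $|s-1|<\theta$ and $(r,\gamma)\in\mathcal B(\nu)$. Then some $(r,\gamma')\in\mathcal B(\mu)$ satisfies $s\gamma'\le\gamma+\eta/2$.

The set $\mathcal M$ of finite measures $\omega\ge0$ with $\omega(1+\varphi)\le K_1$ is weakly compact. By Lemma 1(b), we can fix $\alpha>0$ so large that
$$\omega\in\mathcal M,\quad\nu\in\mathcal K,\quad D_\Delta(\omega,\nu)\le K_1/\alpha\quad\Longrightarrow\quad\|\omega-\nu\|<\theta/2.\tag{9}$$

Discard the indices with $\lambda(\phi_i)=0$. They contribute nothing for measures equivalent to $\lambda$. Then $\pi_n$ maps $\{P<\infty\}$ into an open orthant $O_n$. Define
$$\Phi_n(s,\mu;b)=s\tilde u(\mu)-\alpha\Delta(s\pi_n\mu,b),\qquad F_n(b)=\sup_{s,\mu}\Phi_n(s,\mu;b)\quad(b\in O_n),$$
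$$F(\nu)=\sup_{s,\mu}\{s\tilde u(\mu)-\alpha D_\Delta(s\mu,\nu)\}.$$
The suprema run over $s>0$ and $P(\mu)<\infty$. Clearly $\tilde u\le F\le0$ on $\mathcal K$. Each $F_n$ is nonpositive, 1-homogeneous and $3\alpha$-Lipschitz for the $\ell^1$ norm. By (4), it is locally semiconvex.

Write $\odot$ for the coordinatewise product. Say that $b$ is *close to* $\nu\in\mathcal K$ if $b=y\odot\pi_n\nu$ with all $|y_i-1|\le1/n$. In that case $|b-\pi_n\nu|_1\le1/n$, and so $F_n(b)\ge1-K_1-3\alpha/n>-K_1$.

**Step 1: convergence of maximisers.** Suppose that $\nu_n\to\nu$ in $\mathcal K$, that $b_n$ is close to $\nu_n$, and that $\Phi_n(s_n,\mu_n;b_n)\ge-K_1$. Then $s_n\mu_n\in\mathcal M$ and $\Delta(s_n\pi_n\mu_n,b_n)\le K_1/\alpha$.

By Lemma 1(a) and (9), every weak limit point $\omega$ of $s_n\mu_n$ satisfies $\|\omega-\nu\|<\theta/2$. So along a subsequence, $s_n\to s$ and $\mu_n\to\mu$ in $\mathcal K'$, with
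$$|s-1|<\theta/2,\qquad\|\mu-\nu\|<\theta.\tag{10}$$
By semicontinuity and Lemma 1(a),
$$\limsup\Phi_n(s_n,\mu_n;b_n)\le s\tilde u(\mu)-\alpha D_\Delta(s\mu,\nu)\le F(\nu).\tag{11}$$

Since $\mathcal K$ is compact, (10) implies the following by contradiction. For large $n$ and every $b$ close to a point of $\mathcal K$, all pairs with $\Phi_n(s,\mu;b)\ge-K_1$ satisfy $|s-1|<\theta$, and hence $\mu\in\mathcal K'$. In particular, $F_n(b)$ is attained. Applying (11) to maximisers gives
$$\limsup F_n(b_n)\le F(\nu).\tag{12}$$

Now suppose also that $\|\nu_n-\nu\|\to0$ and that $(s_n,\mu_n)$ are maximisers. Then $|b_n-\pi_n\nu|_1\to0$. Lemma 1(a) gives $F_n(\pi_n\nu)\ge F(\nu)$, so
$$F_n(b_n)\to F(\nu).\tag{13}$$
Thus both inequalities in (11) are equalities.

The quantity $\Phi_n(s_n,\mu_n;b_n)$ is the sum of the four terms
$$s_nu(\mu_n),\qquad-s_n\mu_n(\varphi),\qquad-s_n\varepsilon B_\lambda(\mu_n),\qquad-\alpha\Delta(s_n\pi_n\mu_n,b_n).$$
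Each has upper limit at most its finite counterpart in (11), and their sum converges to the sum of the counterparts. Hence each term converges to its counterpart. In particular $B_\lambda(\mu_n)\to B_\lambda(\mu)<\infty$. By Lemma 1(c), along the subsequence,
$$\|\mu_n-\mu\|\to0.\tag{14}$$

**Step 2: a differential inequality.** By Alexandrov's theorem [7, Theorem A.2], the locally semiconvex function $F_n$ has a second-order Taylor expansion almost everywhere. Let $b$ be such a point, close to $\nu\in\mathcal K$, with Hessian $Y$. Expanding $F_n((1+t)(b+z))=(1+t)F_n(b+z)$ to second order shows that $Yb=0$.

Let $(s,\mu)$ attain $F_n(b)$, and let $(r,\gamma')\in\mathcal B(\mu)$. We claim that
$$\beta F_n(b)-s\gamma'-\tfrac12Y[b\odot r^\nu]\le\tfrac\eta2+4\alpha\big(E_n(\mu)+E_n(\nu)\big).\tag{15}$$

Put $a=\pi_n\mu$ and $\Gamma(a',b')=F_n(b')+\alpha\Delta(sa',b')$. By definition of $F_n$,
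$$s\tilde u(\mu')\le\Gamma(\pi_n\mu',b')\quad\text{for all }\mu',b',\text{ with equality at }(\mu,b).\tag{16}$$
Set
$$z_i=a_i(r_i^\mu-\mu(r))=\operatorname{Cov}_\mu(\phi_i,r),\qquad z_i'=b_i(r_i^\nu-\mu(r)).$$
Both vectors are centred by the same constant $\mu(r)$. Use $Yb=0$, (4), and the bounds $s\le2$ and $b_i\le2\nu(\phi_i)$. They give
$$\begin{aligned}Q:=D^2\Gamma(a,b)[(z,z')]&\le Y[b\odot r^\nu]+2\alpha\sum_i(sa_i\wedge b_i)(r_i^\mu-r_i^\nu)^2\\&\le Y[b\odot r^\nu]+8\alpha\big(E_n(\mu)+E_n(\nu)\big).\end{aligned}\tag{17}$$

If $z\ne0$, choose a matrix $A$ with $Az=z'$. If $z=0$, take $A=0$; in this case $Q\ge0$, because $\Gamma(a,\cdot)$ is minimal at $b$ by (16). In either case, the function $g(a')=\Gamma(a',b+A(a'-a))$ has a second-order expansion at $a$ whose Hessian $X$ satisfies $X[z]\le Q$.

Let $T$ be this Taylor polynomial. For $\iota>0$, put
$$\tilde f(a')=T(a')+\iota|a'-a|^2+\Lambda|a'-a|^4.$$
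Then $\tilde f\ge g$ on a neighbourhood of $a$ that does not depend on $\Lambda\ge0$. For large $\Lambda$ we also have $\tilde f\ge0$ outside that neighbourhood. Since $\tilde u\le0$, (16) shows that $\mu'\mapsto\tilde u(\mu')-s^{-1}\tilde f(\pi_n\mu')$ has a global maximum at $\mu$.

Apply Lemma 7(a) or (c), then Lemma 8(a), and let $\iota\downarrow0$. We obtain
$$\beta su(\mu)-s\gamma'-\tfrac12Q\le sC_0\varepsilon M(\mu)^2\le\eta/2.$$
Since $F_n(b)\le su(\mu)$, this and (17) prove (15).

Minimality of $\Gamma(a,\cdot)$ at $b$, together with (4) and (3), also gives
$$-\tfrac12Y[b\odot r^\nu]\le\alpha\sum_ib_iS_i^2\le2\alpha C_1.\tag{18}$$

**Step 3: mollification.** Let $\varrho_n$ be a smooth probability density supported in $\{y:|y_i-1|\le1/n\text{ for all }i\}$. Put
$$\hat F_n(b)=\int F_n(y\odot b)\varrho_n(y)\,dy.$$
This function is smooth, nonpositive and 1-homogeneous on $O_n$. Choose $\chi_n\in C_c^\infty(O_n;[0,1])$ equal to $1$ near the compact set $\pi_n\mathcal K$. Define the cylinder function $f_n(\nu)=(\chi_n\hat F_n)(\pi_n\nu)$.

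On $\mathcal K$ we have $|f_n(\nu)-F_n(\pi_n\nu)|\le3\alpha/n$. So (12) and (13) prove (i).

Let $\nu\in\mathcal K$, and write $b^y=y\odot\pi_n\nu$. By semiconvexity, the second difference quotients of $F_n$ are locally bounded below. Homogeneity of $\hat F_n$ and Fatou's lemma therefore give
$$2Lf_n(\nu,r)=D^2\hat F_n(\pi_n\nu)[\pi_n\nu\odot r^\nu]\ge\int D^2F_n(b^y)[b^y\odot r^\nu]\,\varrho_n(y)\,dy.$$
Hence, for each $(r,\gamma)\in\mathcal B(\nu)$, there is a point $b$ as in Step 2 such that
$$\beta f_n(\nu)-\gamma-Lf_n(\nu,r)\le\beta F_n(b)-\gamma-\tfrac12D^2F_n(b)[b\odot r^\nu].\tag{19}$$
By (18), the right side is at most $CM(\nu)+2\alpha C_1$. This is the uniform bound in (ii).

Finally, let $\|\nu_n-\nu\|\to0$ in $\mathcal K$. Since $\mathcal K$ is compact, $\nu_n\to\nu$ in $\mathcal P_p$ as well. Pass to a subsequence realising the upper limit in (ii). Choose $(r_n,\gamma_n)\in\mathcal B(\nu_n)$ attaining $\mathcal G(\nu_n,f_n)$ up to $1/n$. Choose $b_n$ as in (19), with maximisers $(s_n,\mu_n)$.

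By (10) and (14), along a further subsequence $\mu_n$ converges in total variation and (T) applies to $(s_n,\mu_n,\nu_n)$. This gives $(r_n,\gamma_n')\in\mathcal B(\mu_n)$ with $s_n\gamma_n'\le\gamma_n+\eta/2$. Combining (19) and (15),
$$\beta f_n(\nu_n)+\mathcal G(\nu_n,f_n)\le\eta+\tfrac1n+4\alpha\big(E_n(\mu_n)+E_n(\nu_n)\big).$$
The last term tends to zero by Lemma 2. ∎

## 6. Proofs of Theorem A and Corollary B

Subtracting $CM$ from $u$, $w$ and $v$, and $\beta CM$ from $c$, preserves all hypotheses and definitions. Indeed, $M\in\mathcal T$, $LM=0$, and $M(\xi)$ is a martingale. We may therefore assume that the subsolution $u$ under consideration satisfies $u\le-1$.

Fix $\lambda\in\mathcal P_p$ and $\eta\in(0,\frac14)$. Choose a coercive $\varphi$ with $\lambda(\varphi)\le\eta$.

**Proof of Theorem A(1).** Let $(\xi,\rho)$ be an admissible control from $\lambda$ with finite cost. Then $\mathbb E\int_0^\infty e^{-\beta t}|c(\xi_t,\rho_t)|dt<\infty$. Put
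$$\sigma=\eta^{-1}\wedge\inf\{t:\xi_t(\varphi)\ge\tfrac12\}.$$
Doob's inequality gives $\mathbb P(\sigma<\eta^{-1})\le2\eta$, and $M(\xi)$ is bounded up to $\sigma$. By (7), for small $\varepsilon$,
$$\mathbb P\Big(\sup_{t\le\sigma}\varepsilon B_\lambda(\xi_t)>\tfrac12\Big)\le\eta.$$

Apply Proposition 9 with $\mathcal G=G$, $K=1$ and such an $\varepsilon$. Let $\tau=\sigma\wedge\inf\{t:\xi_t\notin\mathcal K\}$. Then $\mathbb P(\tau<\eta^{-1})\le3\eta$. Itô's formula, $f_n\le0$ and the inequality $-Lf_n\le c+G(\cdot,f_n)$ give
$$f_n(\lambda)\le\mathbb E\int_0^\tau e^{-\beta t}\big(c(\xi_t,\rho_t)+\beta f_n(\xi_t)+G(\xi_t,f_n)\big)dt.$$
Use (i), then (ii) for constant sequences together with the reverse Fatou lemma. We get
$$u(\lambda)-\eta\le\mathbb E\int_0^\tau e^{-\beta t}c(\xi_t,\rho_t)\,dt+\eta/\beta.$$

As $\eta\downarrow0$, $\tau\to\infty$ in probability. By dominated convergence, $u(\lambda)$ is at most the cost of the control. Hence $u\le v$.

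By Lemma 4, this applies to $u=v^*$. So $v=v^*$ is the largest subsolution. The claim about $v_*$ is also in Lemma 4.

**Proof of Theorem A(2) and A(3).** In both cases, the conclusion of Proposition 9 holds with $G^*$. In (2) this is because $u$ is continuous. In (3) it is because $G=G^*$ on cylinder functions.

Let $w$ be a supersolution. Choose $C'$ with $w(\mu)+\frac12\mu(\varphi)\ge-C'$ for all $\mu$. Then choose $K\ge1$ with
$$K/2-C'>w(\lambda)-u(\lambda)+1.$$
Apply Proposition 9 with $\varepsilon$ so small that also $C_0\varepsilon M^2\le\eta$ on $\{\mu(\varphi)\le K\}$.

By Lemma 6, $w+P-f_n$ has a minimiser $\nu_n$. We have $w+P-f_n\ge P/2-C'$ everywhere. By (i), $(w+P-f_n)(\lambda)\le w(\lambda)-u(\lambda)+1$ for large $n$. Hence $\nu_n\in\mathcal K$, and along a subsequence $\nu_n\to\nu\in\mathcal K$.

By minimality and (i),
$$\limsup(w+P-f_n)(\nu_n)\le(w+P-F)(\nu).$$
Each of $w(\nu_n)$, $\nu_n(\varphi)$, $\varepsilon B_\lambda(\nu_n)$ and $-f_n(\nu_n)$ has lower limit at least its counterpart on the right. So each converges to that counterpart, and Lemma 1(c) gives $\|\nu_n-\nu\|\to0$.

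Lemma 7(b) gives $\beta w(\nu_n)+G^*(\nu_n,f_n)\ge-\eta$. Together with (ii), this yields $\limsup(f_n-w)(\nu_n)\le2\eta/\beta$. Therefore
$$u(\lambda)-w(\lambda)-2\eta\le\lim(f_n-w-P)(\lambda)\le\limsup(f_n-w-P)(\nu_n)\le2\eta/\beta.$$
Letting $\eta\downarrow0$ gives $u(\lambda)\le w(\lambda)$.

**Proof of Theorem A(4).** If $v$ is continuous, parts (1) and (2) give $u\le v\le w$ for every subsolution $u$ and supersolution $w$. Conversely, comparison and part (1) give $v^*=v\le v_*$, so $v$ is continuous. For uniqueness, note that $h\le h^*\le v\le h_*\le h$. ∎

**Proof of Corollary B.** We check the hypotheses of Theorem A(3).

In case 1, (H2) and (H4) are immediate. Let $\mu_j\to\mu$ and $\chi\in C_b$. The Arzelà–Ascoli theorem and uniform integrability of $m$ give $\sup_{\rho\in\mathbb H_c}|(\mu_j-\mu)(\rho\chi)|\to0$. So $G(\cdot,f)$ is continuous for cylinder functions $f$.

In case 2, (H1) and (H2) are immediate. Condition (H3) follows by cutting off $\rho$ and using dominated convergence. Condition (H4) holds because $|\mu_j-\nu_j|(m)\to0$ for the sequences in question.

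Let $(r,\gamma)\in\mathcal A^*(\mu)$ be generated by $(\mu_j,\rho_j)$. The laws of $(x,\rho_j(x))$ under $\mu_j$ are tight. A subsequence converges to a law on $\{(x,y):|y|\le\ell(x)\}$ with first marginal $\mu$. Along it, integrals of continuous functions bounded by $Cm(x)$ converge.

It follows that $r(x)$ is the conditional mean of $y$ given $x$ under the limit law. So $|r|\le\ell$ $\mu$-a.e. Jensen's inequality gives $\gamma\ge c(\mu,r)$, where $c$ is extended to $r$ by its formula. Approximating $r$ $\mu$-a.e. by elements of $\mathbb H_c$ gives $-\gamma-Lf(\mu,r)\le G(\mu,f)$. By Lemma 8(a), $G^*=G$ on cylinder functions. ∎

## 7. Counterexamples

**Proof of Theorem C.** Take $d=1$, $p=q=0$, $\beta=1$ and $c(\mu)=-\mu(\sin)^2$. Let $\ell(x)=(1-|x|)_+$, and let $\lambda$ be uniform on $[-1,1]$. For $\delta>0$, consider the action sets
$$\bar{\mathbb H}=\{\rho\in C(\mathbb R):|\rho|\le\ell\},\qquad\mathbb H^\delta=\{\rho\in\bar{\mathbb H}:\lambda(|\rho|)\le\delta\}.$$
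Both satisfy (H1)–(H4). Denote the Hamiltonians by $\bar G,G^\delta$ and the value functions by $\bar v,v^\delta$. The function $\bar v$ is bounded, and it is continuous by Corollary B. By [1, Theorem 6.2], it is a $\preceq$-solution for $\bar G$.

*The function $\bar v$ is also a $\preceq$-solution for $G^\delta$.* The subsolution property follows from $G^\delta\le\bar G$.

At a finitely supported $\mu$ we have $G^\delta=\bar G$, because an action can be cut off outside a small neighbourhood of the support. Such measures are dense in each set $\{\mu\preceq\bar\mu\}$, and $\bar G(\cdot,f)$ is lower semicontinuous. Hence $G^\delta(\cdot,f)$ and $\bar G(\cdot,f)$ have the same upper limit along $\mu\to\bar\mu$, $\mu\preceq\bar\mu$. This gives the supersolution property.

*The two values differ for small $\delta$.* For every control from $\lambda$,
$$\mathbb E\,\xi_t(\sin)^2=\mathbb E\int_0^t\operatorname{Cov}_{\xi_s}(\sin,\rho_s)^2ds\le4\int_0^t\mathbb E\,\xi_s(|\rho_s|)\,ds.\tag{20}$$
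The constant action $\rho=\ell\sin$ has $\operatorname{Cov}_\lambda(\sin,\rho)>0$. So the equality in (20) shows that $\bar v(\lambda)<0$.

Now let $\rho\in\mathbb H^\delta$, and let $\mu=g\lambda$ satisfy $B_\lambda(\mu)\le a$. Since $\kappa=\frac14$, we have $\int(g-1)\log g\,d\lambda\le4a$. Splitting at the level $g=\Lambda\ge2$ gives
$$\mu(|\rho|)\le\Lambda\delta+8a/\log\Lambda.$$
By (7), $\mathbb P(B_\lambda(\xi_s)>a)\le4C_0s/a$. So (20) yields an absolute constant $C$ with
$$0\le-v^\delta(\lambda)\le C\Big(\Lambda\delta+\frac a{\log\Lambda}+\frac1a\Big).$$
Let $\delta\to0$, then $\Lambda\to\infty$, then $a\to\infty$. This shows that $v^\delta(\lambda)\to0$. Hence $v^\delta(\lambda)>\bar v(\lambda)$ for small $\delta$. ∎

The last two examples explain our definition of solutions. In both, $\mathbb H=\{0\}$ and $c=0$, so (1) reads $\beta u=0$.

**Example 10 (linear test functions are needed when $q<p$).** Let $u=\arctan M$ on the closed set $Z=\{\mu\ge\mathcal N/2\}$, and $u=0$ elsewhere. Then $u$ is bounded and upper semicontinuous. For $\bar\mu\in Z$ and $|y_j|=j$, consider
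$$\mu_j=\tfrac12\mathcal N+(1-j^{-p})(\bar\mu-\tfrac12\mathcal N)+\tfrac12j^{-p}\delta_{y_j}\in Z.$$
We have $\mu_j\preceq\bar\mu$ and $\mu_j\to\bar\mu$ in $\mathcal P_q$, while $M(\mu_j)\to M(\bar\mu)+\frac12$. So no $f\in C^2(\mathcal P_q)$ touches $u$ from above at a point of $Z$. Thus $u$ is a $\preceq$-subsolution that is not below the solution $0$.

**Example 11 (uniqueness fails among all bounded $\preceq$-solutions).** Take $d=1$ and $p=q=0$. Let $\psi_{n,i}$, $1\le i\le2^n$, be the tent functions of height one on the dyadic intervals of $[0,1]$. The function
$$g(\mu)=\sum_{n\ge1}n\min_i\mu(\psi_{n,i})$$
is continuous, and $0\le g\le2$. Put $u(\mu)=3-g(\mu)$ if $\operatorname{supp}\mu=[0,1]$, and $u(\mu)=0$ otherwise.

Let $\operatorname{supp}\bar\mu=[0,1]$, and let $i$ attain the minimum at level $n\ge4$. Put $I=\{\psi_{n,i}>\frac12\}$ and $e=\bar\mu(I)\in(0,1)$. The measure $\mu'=(2-1_I)\bar\mu/(2-e)$ has support $[0,1]$ and satisfies
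$$u(\mu')-u(\bar\mu)\ge\frac{e\,(n/2-2)}{2-e}\ge\Big(\frac n4-1\Big)\|\mu'-\bar\mu\|.$$
Test functions are Lipschitz in total variation on $\mathcal P([0,1])$, so none touches $u$ from above at $\bar\mu$.

At every other measure, the upper $\preceq$-limit of $u$ is zero. The lower $\preceq$-limit is zero everywhere. Thus $u$ is a nonzero bounded $\preceq$-solution of $\beta u=0$.
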